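# Exact tails of avalanches of Eulerian walkers.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the avalanches produced by one Eulerian walker in the critical state on the square lattice. We prove that, for every $k$, the $k$-th avalanche lasts longer than $t$ with probability asymptotic to $c_k/t$, where $1/\pi\le c_k<\infty$. The exponent $\tau=2$, found earlier by a scaling argument for the first avalanche only, therefore holds for each avalanche. Two amplitudes are computed exactly. The first step starts an avalanche longer than $t$ with probability asymptotic to $1/(\pi t)$. Such an avalanche occurs at any given plaquette with probability asymptotic to $2/(3\pi t)$.

## I. Introduction.

Models of self-organized criticality [1] respond to a small perturbation by avalanches of all sizes. Even for the planar Abelian sandpile [2], whose stationary state is known exactly, most avalanche exponents rest on simulations or scaling arguments. Can such a power law be proved together with its amplitude? Does it survive when earlier avalanches have rearranged the medium?

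The Eulerian walkers model [3], also called rotor walk, is a natural setting for these questions. A particle turns the arrow at its site and follows it. In the critical state the arrows form a uniform spanning tree, and an avalanche is a period during which they contain a loop [4]. Simulations which pool all avalanches give a duration exponent near $1.7$ [5]. Povolotsky, Priezzhev and Shcherbakov [6] showed that an avalanche reverses one or two loops. By a scaling argument and simulation they found $\tau=2$, that is, a tail of order $1/t$, for the first avalanche of a particle. They confined this result to the first avalanche because the later ones are correlated.

Subsequent rigorous work treats the algebra of the model [7], the number of visits in a spanning forest environment [8], and the range for independent initial arrows [9]. To our knowledge, it does not treat the durations of avalanches. The closest results concern loops and trees. The area of loops erased by a random walk was studied by scaling and simulation in [10]. The moments of the area of a uniform spanning unicycle were found in [11,12]. Triple points of the tree were studied in [13], and Kenyon and Wilson [14] found the local limit around a triple point of a large square.

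In this article we prove that the duration $D_k$ of the $k$-th avalanche obeys
$$
\mathbb P(D_k>t)\sim \frac{c_k}{t},\qquad \frac1\pi\le c_k<\infty ,
\tag{1}
$$
for every fixed $k$. Here $\sim$ means that the ratio tends to one. We also prove
$$
\mathbb P(\text{the first step starts an avalanche longer than }t)\sim\frac1{\pi t},
\tag{2}
$$
and, for every fixed plaquette $f$,
$$
\mathbb P(\text{an avalanche longer than }t\text{ ever occurs at }f)\sim\frac2{3\pi t}.
\tag{3}
$$
The method is to run the dynamics backwards. This replaces the correlations between avalanches by a weight which depends on the tree near one point of a large loop.

## II. Algebraic properties of moves.

Each site of $\mathbb Z^2$ carries an arrow pointing to a neighbor. In one step, the particle turns the arrow at its site clockwise by a right angle and moves along it. The particle starts at the origin $o$. The initial arrows form the uniform spanning tree $T$, directed towards its unique end. This is the thermodynamic limit of the critical state.

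We write $\|x\|$ for the $\ell^1$ norm, $B_r=\{\|x\|\le r\}$, and $\mathbb D_m=\{|x|<m\}$ for the Euclidean disk. The letters $C,c$ denote positive constants. We use standard facts on spanning trees [17] and random walk [18]. Among them is the Beurling estimate: a walk started within distance $r$ of a path which reaches distance $\rho$ gets to distance $\rho$ without hitting that path with probability at most $C(r/\rho)^{1/2}$.

A *state* $(x,T)$ consists of the position of the particle and a one-ended spanning tree. Let $S=S(x,T)$ be the finite set of sites whose arrow paths pass through $x$, including $x$. A *move* is the evolution from a state until the arrows next form a tree. Its duration $D$ is the number of intermediate moments, at all of which there is a loop. The move is a *free step* if $D=0$ and an *avalanche* otherwise.

We need the loop reversal theorem [6,7]. Suppose that the particle stands on the only loop of arrows, and that this loop is clockwise and encloses area $A$. Then after $4A$ steps the particle is at the same site, the loop is reversed, and all other arrows are as before. A loop of two sites has $A=0$.

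The description of avalanches in [6] can now be put as follows. Let the particle be at $x_0$, whose arrow points to $x_3$. Its first step goes to a site $x_1$. Let $x_0x_1x_2x_3$ be the plaquette on the left of this step, with corners in anticlockwise order. We say that the move occurs *at* this plaquette.

If $x_1\notin S$, the step is free. Otherwise it closes a loop. The plaquette lies outside this loop, because $x_3$ is joined to infinity outside $S$, so the loop is clockwise. After its reversal the particle steps from $x_1$ to $x_2$. If $x_2\in S$, a second clockwise loop is reversed, and the particle steps to $x_3\notin S$. Reversals do not change the undirected tree on $S$. Thus, if $j\in\{0,1,2\}$ is the first index with $x_{j+1}\notin S$, the move ends in the state $(x_{j+1},T')$, where
$$
T'=T-x_0x_3+x_jx_{j+1},\qquad D=j+4(A_1+\dots+A_j).
\tag{4}
$$
Here $A_i$ is the area of the loop which the bond $x_{i-1}x_i$ closes in $T$.

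For a lattice cycle $\Gamma$ and a bond $e\in\Gamma$, put
$$
w(\Gamma)=\mathbb P(\Gamma-e\subset T).
$$
Neither this probability nor the conditional law of the bonds outside $\Gamma$ depends on $e$. This is clear on a finite graph and passes to the limit. Hence an exchange of two bonds, as in (4), preserves the measure.

A *history* is a finite sequence of states, each obtained from the preceding one by a move. Zero moves are allowed. Its first state is called an *ancestor* of its last.

**Proposition 1:** *The state $(x,T)$ has exactly one ancestor with the particle at $z$ if $z\in S(x,T)$, and none otherwise. Let $H(z;x,T)$ be the corresponding history, and let $H_\ell$ be the history of the first $\ell$ moves from $(o,T)$. Then, for every $g\ge0$,*
$$
\mathbb E\sum_{\ell\ge0}g(H_\ell)=\sum_x\mathbb E\big[g(H(o;x,T));\ o\in S(x,T)\big].
\tag{5}
$$

Proof: Every arrow $x\to y$ of a tree $T'$ is the last step of exactly one move ending in $(y,T')$. Indeed, the set $S$ of that move must be $S(x,T')$, and its plaquette is on the left of $x\to y$. The site $x_0$ is found by going clockwise round the plaquette from $x$ for as long as the corners lie in $S$. Then (4) determines $T$.

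The set $S(y,T')$ is the disjoint union of $\{y\}$ and the sets $S(x,T')$ with $x\to y$. The first assertion follows by induction on its size.

To get (5), split the histories according to the positions of the particle and the exchanged bonds. On each of these countably many pieces, the map from the initial tree to the final tree preserves the measure. For a given final position $x$, the images partition the event $\{o\in S(x,T)\}$. ∎

A move displaces the particle by at most $2$. Therefore a state has at most $C\ell^2$ ancestors within $\ell\ge1$ moves.

We also need to control long runs of free steps. Each free step goes to a site outside $S$, so a run is self-avoiding. It cannot turn left, since the old arrow at the turning site would then point back to the preceding site, which lies in $S$. Call a self-avoiding path without left turns a *spiral*.

A spiral cannot make three right turns in a row, so at most $C7^{n/3}$ spirals of length $n$ start at a given site. By negative correlation, $n$ given bonds lie in $T$ with probability at most $2^{-n}$. With $\theta=7^{1/3}/2<1$, we get
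$$
\mathbb P(T\text{ contains all but at most two bonds of some spiral of length }n\text{ in }B_r)\le Cr^2\theta^n .
\tag{6}
$$
By Rayleigh monotonicity, (6) also holds for the uniform forest of a finite set rooted in its complement.

A history with $\ell$ moves and fewer than $k$ avalanches contains at least $\ell/k-1$ consecutive free steps. Their bonds remain in the tree, since (4) removes only a bond leaving $S$. In particular, (5) and (6) show that the first $\ell$ moves contain fewer than $k$ avalanches with probability at most $C\ell^4\theta^{\ell/k}$. So every $D_k$ is almost surely defined.

## III. Statistics of loops.

Let $\sum'$ denote a sum over unoriented cycles modulo translations, and put
$$
W(s)={\sum}'_{A(\Gamma)>s}w(\Gamma).
$$
Let $w_n$ be the analogue of $w$ for the $n\times n$ square $\Lambda_n$ with free boundary. After normalization, $w_n$ is the law of the cycle in a uniform spanning unicycle. We use the following results of [11,12]. The total mass of $w_n$ is asymptotic to $n^2/8$, and
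$$
\sum_\Gamma w_n(\Gamma)A(\Gamma)\sim\frac{n^2\log n}{2\pi},\qquad
\lim_{n\to\infty}\sum_\Gamma w_n(\Gamma)\Big(\frac{A(\Gamma)}{n^2}\Big)^i\ \text{ exists for }i=2,3,\dots
\tag{7}
$$
We need a tail in infinite volume in place of these moments.

**Proposition 2:** *We have*
$$
{\sum}'_{\operatorname{diam}\Gamma\ge R}w(\Gamma)\le \frac C{R^2},\qquad W(s)\sim\frac1{4\pi s}.
\tag{8}
$$

Proof: For the first bound we use the relation between unicycles and erased loops [10]. Run a simple random walk on $\Lambda_n$, holding it in place when it tries to leave, and erase loops as they appear. An excursion from the starting site takes $n^2$ steps on average. During it, the mean number of times that the loop-erased path equals a given path $\lambda$ is the probability that the uniform tree of $\Lambda_n$ contains $\lambda$. This is the usual product of Green functions in Wilson's algorithm. Summing over paths which end by going round $\Gamma$, we find that each orientation of $\Gamma$ is erased with frequency $w_n(\Gamma)/(4n^2)$.

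We may assume that $R$ is large. Cut the walk into blocks, ending a block when the walk is at distance $R/10$ from the start of that block. Blocks have mean length at least $cR^2$. An erased loop of diameter at least $R$ contains steps from at least three blocks. Its erasure removes all surviving steps of a middle block, which is already finished. This can happen only once to each block. Hence
$$
\sum_{\operatorname{diam}\Gamma\ge R}w_n(\Gamma)\le Cn^2/R^2 .
\tag{9}
$$
Rayleigh monotonicity gives $w\le w_n$, and the first bound in (8) follows as $n\to\infty$.

Next, suppose that $\Gamma$ has diameter $d$ and lies at distance $b\ge10d$ from the boundary. We claim that
$$
0\le\log\big(w_n(\Gamma)/w(\Gamma)\big)\le C(d/b)^2 .
\tag{10}
$$
Let $Y_n,Y$ be the transfer-current matrices of $\Lambda_n$ and $\mathbb Z^2$. Then $w_n,w$ are their principal minors on the path $\gamma=\Gamma-e$. On the bonds of $\Lambda_n$, the matrix $Y_n-Y$ is positive semidefinite and its columns are gradients. So it has the form $\sum_i\nabla v_i\otimes\nabla v_i$.

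The quantity $\langle\nabla v,(Y|_\gamma)^{-1}\nabla v\rangle$ is the least energy of a function with the same increments as $v$ along $\gamma$. Take a square $\Sigma$ of side $4d$ around $\Gamma$, subtract from $v$ its mean on $\Sigma$, and multiply by a cutoff function. By the Poincaré inequality, the least energy is at most $C\sum_{e\subset\Sigma}|\nabla v(e)|^2$. Therefore
$$
\log\frac{w_n}{w}\le\operatorname{tr}\big[(Y|_\gamma)^{-1}(Y_n-Y)|_\gamma\big]\le C\sum_{e\subset\Sigma}\Big(Y_n(e,e)-\frac12\Big).
$$
By duality, $1-Y_n(e,e)$ is a mixed second difference of the Dirichlet Green function of the dual square. The gradient estimate for harmonic functions shows that it equals $1/2+O(b^{-2})$. This gives (10).

Put $M_n(s)=\sum_{A(\Gamma)>s}w_n(\Gamma)$. For $1\le s\le n^2$ and $\varepsilon=(s/n^2)^{1/6}$, we show that
$$
|M_n(s)-n^2W(s)|\le C\varepsilon\, n^2/s .
\tag{11}
$$
A cycle of area greater than $s$ has diameter at least $\sqrt s$. Both terms are therefore at most $Cn^2/s$, and we may assume that $\varepsilon$ is small. There are three kinds of cycles.

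- Those of diameter greater than $\varepsilon^2n$ contribute at most $C\varepsilon^{-4}=C\varepsilon^2n^2/s$ to either term.
- Smaller cycles which come within $\varepsilon n$ of the boundary are covered by $O(\varepsilon^{-3})$ subsquares of side $O(\varepsilon^2n)$. By Rayleigh monotonicity and (9) for each subsquare, they contribute at most $C\varepsilon n^2/s$.
- For the remaining cycles, (10) gives $w_n=(1+O(\varepsilon^2))w$. Each translation class has $(1-O(\varepsilon))n^2$ such members.

This proves (11).

By (7), the measures $\sum_\Gamma w_n(\Gamma)(A/n^2)^2\delta_{A/n^2}$ on $[0,1]$ converge weakly. So $M_n(xn^2)$ converges for all but countably many $x>0$. By (11) and the monotonicity of $W$, the upper and lower limits of $sW(s)$ differ by at most $Cx^{1/6}$. Letting $x\to0$, we see that $sW(s)$ has a limit $\kappa$.

Finally, integration of (11) over $s$ gives $\sum w_nA=(2\kappa+o(1))n^2\log n$. Comparison with (7) gives $\kappa=1/(4\pi)$. ∎

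## IV. Structure of the tree near a large loop.

Adding a bond to $T$ produces a unicycle $U$. Give its cycle $\Gamma$ the weight $w(\Gamma)$, and give the other bonds their conditional law. For each bond $e$, the map $T\mapsto T+e$ from trees without $e$ to unicycles with $e\in\Gamma$ then preserves the measure.

The path from $\Gamma$ to infinity is the *stem*, and its first site is the *base*. Let $Q$ be the measure restricted to unicycles with base $o$. Let $\zeta$ be the site of $\Gamma$ of largest norm, with ties broken lexicographically. Translation invariance and (8) give
$$
Q(A>s)=W(s),\qquad Q(\|\zeta\|\ge R)\le C/R^2 .
\tag{12}
$$

Three *arms* leave $o$, namely the stem and the two parts of $\Gamma$ leading to $\zeta$. Cut $\Gamma$ at $\zeta$, and let $\sigma_h$ be the finite tree formed by the paths from the sites of $B_h$ to $o$. Mark on $\sigma_h$ the last site of each arm, and record which arm is the stem.

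We need the limiting law of $\sigma_h$, which is a triple-point measure of the kind studied in [14]. Our boundary conditions are random, so we give a proof. It follows the coupling scheme used by Lawler for two arms [15].

**Proposition 3:** *Under $Q(\,\cdot\mid A>s)$, the law of $\sigma_h$ converges in total variation as $s\to\infty$. The limit $\mu$ is invariant under lattice symmetries fixing $o$. Under $\mu$, given the tree and its marks, each arm is the stem with probability $1/3$. Moreover, there is a constant $p$ such that*
$$
Q(\|\zeta\|\ge R,\ U\text{ contains a spiral of length }n\text{ in }B_r)\le Cr^{p+4}\theta^n/R^2 .
\tag{13}
$$

Proof: A *frame* $F$ of radius $r$ consists of a finite set $\Omega\supset B_{r-1}$ and three distinct *tips* $a_1,a_2,a_3\notin\Omega$ of norm $r$. We require that the complement of $\Omega$ contain an infinite path from one of the tips. All radii are taken larger than a fixed constant.

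Let $P^0$ be the uniform forest of $\Omega\setminus\{o\}$ rooted at all other sites. For an ordered triple $u$ of neighbors of $o$, let $\mathcal E_u$ be the event that the path from $u_j$ ends at $a_j$ for each $j$. Let $P_F$ be the uniform law on pairs consisting of a triple $u$ and a forest in $\mathcal E_u$. Adding the bonds $ou_j$ gives three disjoint arms. The arm ending at $a_3$ is the stem, and the other two are regarded as unordered.

If we condition on the arms from their last visits to a smaller set $B_{r'}$ onwards, the rest has the law $P_{F'}$ for a frame $F'$ of radius $r'$. We call $F'$ the induced frame.

*(i) A lower bound.* For some $p$ and all frames,
$$
\sum_uP^0(\mathcal E_u,\text{ the arms stay in }B_r)\ge r^{-p}.
\tag{14}
$$
To see this, use polar coordinates for the norm $\|\cdot\|$. As the radius decreases from $r$ to $r/2$, interpolate linearly between the angles of the tips and those of three coordinate half-axes in the same cyclic order. Then follow these half-axes to $o$. The three curves have disjoint tubes of width $c\,d(x)$, where $d(x)=\min(\|x\|,r-\|x\|)$.

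Where $d$ is below a large constant, replace the tubes by disjoint lattice paths of bounded length. This is possible at the tips because the boundary of $B_r$ is locally a graph over one of the axes. Nearby tips can therefore be continued inwards along parallel lattice lines and then fanned out.

Each tube is a chain of $O(\log r)$ overlapping disks, so a random walk follows it to its tip with probability at least $r^{-p/3}$. Wilson's algorithm gives (14).

By the Beurling estimate, the three walks in Wilson's algorithm stop before leaving $\mathbb D_\rho$, except with probability $C(r/\rho)^{1/2}$. Put $\eta(r,\rho)=Cr^{p+1}\rho^{-1/2}$. Dividing by (14), we obtain three facts.

- In a frame of radius $r$, an arm leaves $\mathbb D_\rho$ with probability at most $\eta(r,\rho)$.
- If two frames of radius $r$ have the same tips and agree in $\mathbb D_\rho$, their laws of arms differ by at most $\eta(r,\rho)$ in total variation.
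- In a frame of larger radius, an arm returns to $B_r$ after leaving $\mathbb D_\rho$ with probability at most $\eta(r,\rho)$. This is the first fact applied to the induced frame.

*(ii) Separation.* Take a frame of radius $2^n$. For $m=2^i$ with $n/2\le i\le n-3$, call the circle $|x|=m$ *bad* if two different arms have sites within distance $1$ of it and within distance $\delta m$ of each other.

Generate the arms in order by Wilson's algorithm. Start a trial when the second or third walk is within distance $1$ of a circle which it has not yet tried, and within $\delta m$ of an earlier arm. The trial succeeds if the walk moves a distance $m/8$ without hitting that arm. Trials at different circles occupy disjoint time intervals. If the earlier arms have reached their tips, each trial succeeds with conditional probability at most $C\delta^{1/2}$.

On $\mathcal E_u$, every bad circle gives a successful trial. By (14),
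$$
P_F(\text{more than }n/100\text{ bad circles})\le C2^{np}(C\delta^{1/2})^{n/200}.
$$
Fix $\delta$ so small that this is at most $C2^{-n}$. Now take any two frames of radius $2^n$, with $n$ large. Averaging over $i$, we find $m\ge2^{n/2}$ such that, in each frame, the circles $m$ and $2m$ are both good with probability at least $1/2$.

*(iii) Factorization.* Let $K$ consist of the arms up to their first sites $b_j$ outside $\mathbb D_m$. Let $K^*$ consist of the arms from their last sites $a_j^*$ in $\mathbb D_{2m}$ onwards. Call $K$ or $K^*$ separated if these three endpoints are more than $\delta m$ apart. We claim that, for separated $K,K^*$, the number of configurations satisfies
$$
c\,\varphi(K)\psi(K^*)\le N(K,K^*)\le C\varphi(K)\psi(K^*),
\tag{15}
$$
where $\varphi$ does not depend on the frame and the constants depend only on $\delta$.

Put $\Omega^*=\Omega\setminus K^*$, and let $\Delta_V$ be the Dirichlet Laplacian on $V$. Then
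$$
N(K,K^*)=J\det\Delta_{\Omega^*\setminus K}.
$$
Here $J$ is the mean number, in the uniform rooted forest of $\Omega^*\setminus K$, of triples of neighbors of $b_1,b_2,b_3$ whose paths end at the three sites $a_j^*$, with stem matched to stem.

With $\mathbb D'=\mathbb D_{2m-1}$, the loop expansion of the determinant gives
$$
\det\Delta_{\Omega^*\setminus K}=e^{\lambda}\,\det\Delta_{\Omega^*}\,\frac{\det\Delta_{\mathbb D'\setminus K}}{\det\Delta_{\mathbb D'}} ,
$$
where $\lambda\ge0$ is the mass of random walk loops in $\Omega^*$ which meet $K$ and leave $\mathbb D'$. Let $M$ be the kernel of a round trip in $\Omega^*$ from $\mathbb D_{m+1}$ to the complement of $\mathbb D'$ and back. The complement of $\Omega^*$ contains an infinite path starting next to the circle $2m$, so each trip is killed with probability at least $c$. Harnack's inequality gives $\operatorname{tr}M^i\le C(1-c)^i$. Hence $\lambda\le\sum_i\operatorname{tr}M^i/i\le C$. For the same reason, the Green function of $\Omega^*$ is bounded for pairs of sites of $\mathbb D_{3m}$ at distance at least $m/2$.

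It remains to factorize $J$. Let $q(b,a)$ be the probability that a walk from $b$, after time zero, first leaves $\Omega^*\setminus K$ at $a$. By Wilson's algorithm, $J$ is at most $4^3\prod_jq(b_j,a_j^*)$, summed over the two matchings. It is at least one such product with the walks confined to disjoint corridors.

For an endpoint $v$, let $\operatorname{es}(v)$ be the probability that the walk from $v$ survives until it has moved a distance $\delta m/10$. This depends only on $K$ for $v=b_j$, and only on $\Omega^*$ and the endpoint for $v=a_j^*$. Split a path at its first exit from the small disk around $b$ and its last entrance to the small disk around $a$. The Green function bound gives
$$
q(b,a)\le C\operatorname{es}(b)\operatorname{es}(a).
$$

For the converse we use the following lemma [15,16]. Start a walk at a site adjacent to the boundary of a lattice disk of radius greater than $d$, on either side, and stop it when it has moved a distance $d$. Condition it not to return to its starting site and to avoid an arbitrary set on the other side. Then, with probability at least $c$, it ends on its own side at distance at least $cd$ from the circle.

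Match the endpoints in cyclic order, stem to stem, and join their small disks by disjoint tubes of width $c\delta m$ in the annulus. The lemma and Harnack's inequality give the lower bound $c\operatorname{es}(b)\operatorname{es}(a)$ for each confined walk. Thus $J$ is comparable to $\prod_j\operatorname{es}(b_j)\operatorname{es}(a_j^*)$, and (15) follows.

*(iv) Convergence for frames.* At the scale chosen in (ii), both $K$ and $K^*$ are separated with probability at least $1/2$. By (15), in each of the two frames the law of $K$ dominates $c\,\varphi(K)/\sum\varphi$ on separated $K$. So the two copies of $K$ can be coupled to agree with probability at least $c$.

Let $g$, with $0\le g\le1$, depend on the arms up to their exits from a fixed disk. Let $\omega(r)$ be the oscillation of its mean over frames of radius $r$. Conditioning on induced frames shows that $\omega$ is nonincreasing for large $r$.

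Suppose that the two copies of $K$ agree and that no arm returns to $\mathbb D_\rho$ after leaving $\mathbb D_m$. Then the induced frames of radius $r<\rho$ agree in $\mathbb D_\rho$. By (i),
$$
\omega(2^n)\le(1-c)\,\omega(r)+\eta(r,\rho)+2\eta(2\rho,2^{n/2}).
$$
Letting $n$, $\rho$ and $r$ tend to infinity in this order gives $\omega(r)\to0$. Thus the initial parts of the arms converge in law, uniformly over frames.

Given the arms, generate the paths from $B_h$ by Wilson's algorithm. For large $r'$, the Beurling estimate shows that with high probability all these walks stop inside $B_{r'}$. For $\rho$ much larger than $r'$, by (i), with high probability the arms meet $B_{r'}$ only before leaving $\mathbb D_\rho$. Hence $\sigma_h$ also converges in total variation, uniformly over frames, to a law $\mu$ on finite marked trees.

The class of frames is invariant under lattice symmetries, and so is $\mu$. Permuting the tips changes the choice of the stem without changing the configurations. So a given arm of a given marked tree ends at each of the three tips with the same limiting probability. This gives the factor $1/3$.

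*(v) Return to $Q$.* Suppose that $\|\zeta\|>r$. Let $O$ consist of the arc of $\Gamma$ through $\zeta$ between its first hits of $B_r$, together with the stem from its last visit to $B_r$.

Work first in a large square with wired boundary, where $Q$ is a multiple of counting measure. The complement of $O$ defines a frame. Given $O$, the law is $P_F$ conditioned on $\zeta$ remaining the extreme site of the cycle. That condition holds whenever the arms stay in $B_r$. It also holds if they stay in $\mathbb D_\rho$ and $\|\zeta\|>2\rho$.

Let $A(O)$ be the area of a fixed completion of the arc inside $B_r$. If the arms stay in $\mathbb D_\rho$, where $\rho>r$, then $|A-A(O)|\le\pi\rho^2$. Also, $A>s$ implies $\|\zeta\|\ge\sqrt s/2$. Replace $A$ by $A(O)$ and condition on $O$. For any set $\mathcal A$ of marked trees and large $s$, this gives
$$
\begin{aligned}
|Q(\sigma_h\in\mathcal A,\ A>s)-\mu(\mathcal A)Q(A>s)|
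\le{}&\big(\epsilon_r+C\eta(r,\rho)\big)\,Q(\|\zeta\|\ge\sqrt s/2)\\
&+Q(|A-s|\le\pi\rho^2),
\end{aligned}
$$
where $\epsilon_r\to0$ by (iv).

The same inequality holds with the restriction $\|\zeta\|\le R'$ in every term. Each value of $(\Gamma,\sigma_h)$ is determined by finitely many arrows. We may therefore pass to infinite volume and then let $R'\to\infty$.

By (8) and (12), the last term is $o(1/s)$, and the preceding term is at most $C(\epsilon_r+\eta(r,\rho))/s$. Letting $s$, $\rho$ and $r$ tend to infinity proves the convergence.

To prove (13), first suppose that $\|\zeta\|>r+1$, and condition on $O$ at radius $r+1$. By (6) and (14), the conditional probability of the spiral is at most $Cr^{p+2}\theta^n$. Now apply (12). If instead $R\le\|\zeta\|\le r+1$, delete a bond of $\Gamma$ at $o$ and apply (6) directly. This gives $Cr^2\theta^n\le Cr^4\theta^n/R^2$. ∎

## V. Avalanche dynamics.

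Consider first a single move from $(x_0,T)$ at a given plaquette $x_0x_1x_2x_3$, with $T$ uniform. If $D>t$, then by (4) its larger loop $\Gamma$ has area greater than $(t-2)/8$. There are three cases:

(a) there is one loop;

(b) there are two loops, and the first is at least as large as the second;

(c) there are two loops, and the second is larger.

In cases (a) and (b), put $U=T+x_0x_1$, which has base $x_0$. In case (c), put $U=T'+x_1x_2$, which has base $x_2$. These maps preserve the measure.

In every case, the two plaquette bonds at the base begin arms, and the one leading to $x_3$ begins the stem. The set $S$ consists of the sites cut off from infinity by that bond. The corner opposite the base lies outside $S$ in case (a), and inside $S$ in cases (b) and (c). Together with the comparison of the two areas, these conditions characterize the images.

Now apply Proposition 3, centered at the base, with $h\ge2$. Deleting the two plaquette bonds splits $\sigma_h$ into three trees, one for each arm. Under $\mu$, the opposite corner cannot be in the tree of the base. Otherwise its path to the base and the diagonal of the plaquette would enclose one of the other arms. So the three cases give the following partitions of the corners among the trees, with the stem always in the tree of $x_3$.

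| case | base | partition |
|---|---|---|
| (a) | $x_0$ | $\{x_0\},\{x_1\},\{x_2,x_3\}$ |
| (b) | $x_0$ | $\{x_0\},\{x_1,x_2\},\{x_3\}$ |
| (c) | $x_2$ | $\{x_0,x_1\},\{x_2\},\{x_3\}$ |

In cases (b) and (c), the other loop consists of one plaquette bond and a path in $\sigma_h$. Thus $D-4A(\Gamma)$ is a function of $\sigma_h$. For fixed $\sigma_h$, the comparison of the areas is automatic when $t$ is large. Since $W(t/4)\sim1/(\pi t)$, Propositions 2 and 3 give
$$
\lim_{t\to\infty}t\,\mathbb E[g(\sigma_h);\text{ given case},\ D>t]=\frac1\pi\,\mu[g;\text{ corresponding row}]
\tag{16}
$$
for every bounded $g$.

Each row has $\mu$-probability
$$
\frac12\cdot\frac12\cdot\frac13=\frac1{12}.
\tag{17}
$$
The first factor is the probability that two given bonds at the base both begin arms, by rotation symmetry. The second chooses the tree of the opposite corner, by reflection in the diagonal. The third chooses the stem.

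We can now prove (1)–(3), together with some refinements.

**Theorem:**

*(i) The duration $D$ of the first move satisfies $t\,\mathbb P(D>t)\to1/\pi$. One-loop avalanches contribute $1/(3\pi)$ and two-loop avalanches contribute $2/(3\pi)$.*

*(ii) For every plaquette $f$, the probability that an avalanche longer than $t$ ever occurs at $f$ is asymptotic to $2/(3\pi t)$.*

*(iii) For every $k$, the limit $c_k=\lim t\,\mathbb P(D_k>t)$ exists. The one-loop and two-loop contributions converge separately, to limits at least $1/(3\pi)$ and $2/(3\pi)$. For all $k,t\ge1$,*
$$
\mathbb P(D_k>t)\le Ck^2\log^2(2k)/t .
$$

*(iv) For $i\ne k$, we have $\mathbb P(D_i>t,\ D_k>t)=o(1/t)$.*

Proof: (i) Sum (16) and (17) over the four plaquettes at $o$.

(ii) After an avalanche at $f$, at least three of its corners belong to $S$ forever. Another move at $f$ would need the particle to arrive at a corner whose arrow points to a second corner, both outside the preceding set $S$. This is impossible, including for the next move, since the arrow of the arrival corner does not point back. So at most one avalanche occurs at $f$.

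By (5), the probability in question is a sum over the four anticlockwise labellings of $f$. Each term is the probability that the move from $(x_0,T)$ occurs at $f$, has $D>t$, and has $o\in S$. We use (16), with $h$ so large that $o\in\sigma_h$. The condition $o\in S$ says that $o$ is not in the tree of the stem.

Group the twelve resulting terms by their partition of the corners. Let the corners be $y_0,y_1,y_2,y_3$ in anticlockwise order, and let the three trees be $X\ni y_0,y_1$, $Y\ni y_2$ and $Z\ni y_3$. This partition appears three times:

- in case (a), with base $y_2$ and stem in $X$;
- in case (b), with base $y_3$ and stem in $Y$;
- in case (c), with base $y_2$ and stem in $Z$.

For a given base and stem, let $\alpha_X,\alpha_Y,\alpha_Z$ be the $\mu$-probabilities of this partition with $o$ in $X$, $Y$, $Z$, respectively. By Proposition 3, they do not depend on the choice of the stem.

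They do not depend on the choice of the base either. Take the stem in $X$, and exchange the bond $y_2y_1$ for $y_3y_0$. This moves the base from $y_2$ to $y_3$, and it preserves the measure, the cycle, and the three trees near $f$.

By (17), the three terms add up to
$$
(\alpha_Y+\alpha_Z)+(\alpha_X+\alpha_Z)+(\alpha_X+\alpha_Y)=\frac2{12}.
$$
There are four partitions, so the amplitude is $2/(3\pi)$.

(iii) Let $N_k$ be the number of ancestors of $(o,T)$ whose histories contain exactly $k-1$ avalanches. By (5) and translation invariance,
$$
\mathbb P(D_k>t)=\mathbb E[N_k;\ D>t].
\tag{18}
$$
The same identity holds with the number of loops prescribed on both sides.

Let $N_k^L$ count only histories of at most $L$ moves, so that $N_k^L\le CL^2$. In each of the three cases, it is a function of $\sigma_h$ for $h=2L+6$. Indeed, the backward moves of Proposition 1 exchange bonds within distance $h$ of the base and ask only about connections between sites there. These connections are determined by $\sigma_h$, with two marks joined to each other and the third joined to infinity.

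A history of $\ell$ moves with fewer than $k$ avalanches leaves a spiral of length at least $\ell/k-1$. Its bonds join sites of $S$ within distance $2\ell+2$ of the base, so they belong to $U$. By (13) with $R=c\sqrt t$,
$$
t\,\mathbb E[N_k-N_k^L;\ D>t]\le C\sum_{\ell>L}\ell^{p+6}\theta^{\ell/k}.
\tag{19}
$$
The right side tends to zero as $L\to\infty$. Applying (16) to $N_k^L$ proves that the limits exist. Taking $L=Ck\log(2k)$ in (19) proves the upper bound.

For the lower bound, note that $S$ contains $\Gamma$, and hence at least $c\sqrt t$ sites. There are as many ancestors, but only $CL^2$ of them lie within $L$ moves. So, for large $t$, some history ending at $(o,T)$ has exactly $L$ moves.

Going back along it, the number of avalanches grows by zero or one at each move. If $N_k=0$, this history therefore has fewer than $k$ avalanches. By (13),
$$
\limsup_{t\to\infty}t\,\mathbb P(N_k=0,\ D>t)\le CL^{p+4}\theta^{L/k}.
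$$
Since $L$ is arbitrary, the lower bounds follow from (18) and (i).

(iv) Let $i<k$. By (5), (19) and Proposition 3, it is enough to consider histories of at most $L$ moves, with $\sigma_h$ fixed and $t$ large.

Every loop in such a history either stays in a bounded region or contains the whole arc $\Gamma\setminus\sigma_h$. A loop of the second kind agrees with $\Gamma$ outside a bounded region. Since its area is large, its orientation is determined by the direction of the arrows on that arc.

After one such loop is reversed, this direction is anticlockwise. It cannot change until another loop containing the arc is formed. But all loops formed are clockwise. Thus $\Gamma$ is the only loop of the second kind, and $D_i$ is bounded independently of $t$. ∎

In summary, the exponent $\tau=2$ governs every avalanche of fixed index and every avalanche at a fixed place. The correlations between avalanches enter the tail only through the mean number of ancestors in (18), and two given avalanches are rarely both long. These results concern tails, and we have not proved a pointwise law for $\mathbb P(D_k=t)$ or found $c_k$ in closed form. They also leave aside the pooled distribution of [5], where the index grows with the size of the lattice before $t$ tends to infinity.

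## References

[1] P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] D. Dhar, Phys. Rev. Lett. **64**, 1613 (1990).

[3] V. B. Priezzhev, D. Dhar, A. Dhar and S. Krishnamurthy, Phys. Rev. Lett. **77**, 5079 (1996).

[4] V. B. Priezzhev, *Self-organized criticality in self-directing walks*, arXiv:cond-mat/9605094.

[5] R. R. Shcherbakov, Vl. V. Papoyan and A. M. Povolotsky, *Critical dynamics of self-organizing Eulerian walkers*, arXiv:cond-mat/9609006.

[6] A. M. Povolotsky, V. B. Priezzhev and R. R. Shcherbakov, *Dynamics of Eulerian walkers*, arXiv:cond-mat/9802070.

[7] A. E. Holroyd, L. Levine, K. Mészáros, Y. Peres, J. Propp and D. B. Wilson, *Chip-firing and rotor-routing on directed graphs*, arXiv:0801.3306.

[8] S. H. Chan, *Rotor walks on transient graphs and the wired spanning forest*, arXiv:1809.09790.

[9] A. Bou-Rabee and Y. Peres, *Eulerian walkers on $\mathbb Z^2$ have range exponent 2/3*, arXiv:2608.23545.

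[10] D. Dhar and A. Dhar, arXiv:cond-mat/9704026; H. Agrawal and D. Dhar, arXiv:cond-mat/0012102.

[11] A. Kassel and R. Kenyon, *Random curves on surfaces induced from the Laplacian determinant*, Ann. Probab. **45**, 932 (2017).

[12] A. Kassel, R. Kenyon and W. Wu, *Random two-component spanning forests*, Ann. Inst. H. Poincaré Probab. Statist. **51**, 1457 (2015).

[13] R. Kenyon, J. Math. Phys. **41**, 1338 (2000); J. Ding, M. Liu and H. Wu, arXiv:2511.11151.

[14] R. W. Kenyon and D. B. Wilson, *The Green's function on the double cover of the grid and application to the uniform spanning tree trunk*, arXiv:1708.05381, Section 7.

[15] G. F. Lawler, *The infinite two-sided loop-erased random walk*, arXiv:1802.06667.

[16] G. F. Lawler and F. Viklund, *Convergence of loop-erased random walk in the natural parametrization*, arXiv:1603.05203, Lemma 6.9.

[17] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016).

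[18] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).
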